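\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{A Local Proof of Semistability for Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely presented group, hyperbolic relative to finitely many finitely generated subgroups. M. Haulmark and M. Mihalik proved that $G$ has semistable fundamental group at $\infty$ whenever these subgroups do. We give a short proof of their theorem. After the usual reduction to 1-ended groups, semistability is checked at one point of the Bowditch boundary at a time. Loops near a non-parabolic point bound small disks, and loops near a parabolic point can be projected into a peripheral coset. Since the boundary is compact and locally connected, these two facts suffice.
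\end{abstract}

\section{Introduction}\label{Intro}

This paper concerns the topology at infinity of relatively hyperbolic groups. A connected locally finite complex has {\it semistable fundamental group at $\infty$} (briefly, is {\it semistable}) when each of its ends contains just one proper homotopy class of proper rays. A finitely presented group is semistable when its Cayley 2-complex is; the choice of finite presentation does not matter. Whether every finitely presented group is semistable is a long-standing question. For word hyperbolic groups the answer is yes. The boundary of a 1-ended hyperbolic group is locally connected, by work of M. Bestvina and G. Mess \cite{BM91}, B. Bowditch \cite{Bow99}, G. Levitt \cite{Lev98} and G. Swarup \cite{Swa96}, and R. Geoghegan observed that semistability then follows from a shape theory result of J. Krasinkiewicz \cite{Kra77}. C. Hruska and K. Ruane \cite{HR25} give a direct argument, based on the absence of cut points in the boundary.

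The Bowditch boundary $\partial(G,{\bf P})$ of a relatively hyperbolic pair can have cut points. M. Mihalik and E. Swenson dealt with the case in which it has none.

\begin{theorem}\label{NoCut} (Theorem 1.1, \cite{MS21})
Let $G$ be hyperbolic relative to a finite collection ${\bf P}$ of proper subgroups, where $G$ and the members of ${\bf P}$ are finitely generated and 1-ended. If no point separates $\partial(G,{\bf P})$, then $G$ is semistable.
\end{theorem}

They conjectured that, in general, a relatively hyperbolic group inherits semistability from its peripheral subgroups, and they obtained a homological analogue in \cite{MS19}. Hruska and Ruane \cite{HR19} treated groups with no non-central element of order two whose peripheral subgroups are slender, coherent and have only semistable subgroups. M. Haulmark and Mihalik then proved the conjecture for all finitely presented groups. Our purpose is to give a simpler proof of their result.

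\begin{theorem}\label{Main} ${\bf (Main)}$ (Theorem 1.5, \cite{HM})
Let the finitely presented group $G$ be hyperbolic relative to finitely generated subgroups $P_1,\ldots,P_n$, all of which have semistable fundamental group at $\infty$. Then $G$ has semistable fundamental group at $\infty$.
\end{theorem}

We start from the same published results as \cite{HM}: a reduction to the case where $G$ and the $P_i$ are 1-ended and finitely presented, and the local connectedness of $\partial(G,{\bf P})$ in that case. From there, the argument of \cite{HM} converts paths in the boundary into nearly geodesic proper homotopies in a cusped space. These are made simplicial, the disks that run deep into horoballs are excised and replaced, and infinitely many of the resulting homotopies are stacked. None of these steps is needed here. Every homotopy we construct has compact domain, and we use neither Theorem \ref{NoCut} nor any result proved in \cite{HM} or \cite{MS19}.

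Semistability amounts to being able to push far away paths arbitrarily far out, while missing a given finite set. We compactify $G$ by $\partial(G,{\bf P})$ and first push paths that lie near a single boundary point $z$. Local connectedness lets us close such a path up to a loop near $z$, using paths that are already very far out. If $z$ is not parabolic, the loop bounds a disk near $z$. If $z$ is parabolic, nearest point projection moves the loop into the corresponding peripheral coset, where the hypothesis on the $P_i$ pushes it out. A Lebesgue number argument then handles arbitrary paths.

Several of the ideas have earlier sources. That loops near a boundary point bound small disks goes back, for hyperbolic groups, to the $Z$-set theorem of \cite{BM91}; F. Dahmani \cite{Dah03} proved a relative version of that theorem for a different compactification. The retraction $\rho$ of \S\ref{Cusp} is the projection of paths used in \cite{MS21} and \cite{HM}. Running a path outward from each vertex and then working one edge at a time is a device of Mihalik, which also concludes \cite{HM}. Our use of local connectedness is modeled on the pointed 1-movability of locally connected continua \cite{Kra77}. What we add is the localization of the problem at a boundary point, and the treatment of parabolic points by projection.

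Section \ref{Red} quotes the reduction and the local connectedness theorem. In Section \ref{SB} we restate semistability without a base ray, and in Section \ref{Cusp} we recall the cusped space. The geometric work is in Section \ref{Local}, and Section \ref{MThm} completes the proof.

\section{Reducing to One-Ended Groups}\label{Red}

The peripheral subgroups in Theorem \ref{Main} are finitely presented, by a result of Dahmani and V. Guirardel.

\begin{theorem}\label{fp} (\cite{DG13})
If a finitely presented group is hyperbolic relative to finitely many finitely generated subgroups, then each of these subgroups is finitely presented.
\end{theorem}

\begin{theorem}\label{Reduce} (Theorem 2.9, \cite{MS21})
Suppose Theorem \ref{Main} is true whenever $G$ and all the $P_i$ are finitely presented and 1-ended. Then it is true whenever $G$ and all the $P_i$ are finitely presented.
\end{theorem}

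Theorem \ref{Reduce} involves only splittings over finite groups. Using M. Dunwoody's accessibility theorem \cite{Dun85}, one replaces first the $P_i$, and then $G$, by their 1-ended vertex groups; semistability passes back to $G$ by \cite{M87}. The peripheral collection may become empty in the process, so we allow $n=0$ throughout.

\begin{theorem}\label{LC} (Theorem 1.1, \cite{DH24})
If a 1-ended finitely generated group $G$ is hyperbolic relative to a finite collection ${\bf P}$ of infinite subgroups, then $\partial(G,{\bf P})$ is locally connected.
\end{theorem}

A. Dasgupta and Hruska state this for all connected Bowditch boundaries, and the boundary is connected when $G$ is 1-ended (Proposition 10.1, \cite{Bow12}). For empty ${\bf P}$ it is the theorem on hyperbolic groups recalled in \S\ref{Intro}. Bowditch \cite{Bow01} had proved it earlier under restrictions on the peripheral subgroups.

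\section{Semistability and Movable Sets}\label{SB}

In this section $K$ is a connected, locally finite, 1-ended 2-complex whose 2-cells are attached along edge loops. Throughout the paper, paths and loops are edge paths, homotopies of paths and loops fix end points, and $(\alpha,\beta)$ denotes $\alpha$ followed by $\beta$.

For any set $W$, let $K[W]$ be the subcomplex made up of the cells having all of their vertices in $W$. A path or homotopy is {\it in $W$} if its image lies in $K[W]$. For a set $C$ of vertices we write $K-C$ for $K[K^{(0)}-C]$, and we say that a path in $K-C$ {\it avoids} $C$. The letters $C,D,E,F$ always denote finite sets of vertices. Since $K$ is 1-ended, one component of $K-E$ contains all but finitely many vertices of $K$.

Semistability is equivalent to the Mittag-Leffler condition on the fundamental groups of the complexes $K-C$, which reads as follows.

\begin{theorem}\label{ML} (Theorem 2.1, \cite{M83}; see also \S 16.1, \cite{Geo08})
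Fix a proper edge path ray $r$ in $K$. Then $K$ is semistable if and only if for each $C$ there is $D\supset C$ with this property: whenever $E\supset D$ and $t$ is an integer such that $r|_{[t,\infty)}$ avoids $E$, each loop at $r(t)$ avoiding $D$ is homotopic in $K-C$ to a loop avoiding $E$.
\end{theorem}

For a given $E$ it is enough to check one such $t$, since loops can be conjugated by segments of $r$. We want a version of this condition that makes sense for subsets of $K$ which do not meet $r$.

\begin{definition}
A set $W$ disjoint from $C$ is {\it $C$-movable} in $K$ if for each $E$ there is $F$ such that every path in $W$ with both end points outside $F$ is homotopic in $K-C$ to a path avoiding $E$.
\end{definition}

Note that subsets of $C$-movable sets are $C$-movable.

\begin{lemma}\label{Crit}
The complex $K$ is semistable if and only if for each $C$ there is $D$ such that $K^{(0)}-D$ is $C$-movable.
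\end{lemma}

\begin{proof}
If $K^{(0)}-D$ is $C$-movable, then $D$ satisfies the condition in Theorem \ref{ML}: given $E$, take $t$ so that $r|_{[t,\infty)}$ avoids $E\cup F$.

Conversely, let $D$ be as in Theorem \ref{ML} and let $E$ be given. We may assume $E\supset D$. Let $F$ be the set of vertices outside the infinite component of $K-E$. That component contains a tail $r|_{[t,\infty)}$. Suppose $\alpha$ avoids $D$ and has its end points outside $F$. There are paths $\mu$ and $\nu$ avoiding $E$ such that $(\mu,\alpha,\nu)$ is a loop at $r(t)$. This loop is homotopic in $K-C$ to a loop $\lambda$ avoiding $E$, and so $\alpha$ is homotopic in $K-C$ to $(\mu^{-1},\lambda,\nu^{-1})$.
\end{proof}

\section{Cusped Spaces and Their Boundaries}\label{Cusp}

From now on $G$ is hyperbolic relative to ${\bf P}=\{P_1,\ldots,P_n\}$, and $G$ and the $P_i$ are finitely presented and 1-ended. Choose a finite generating set $S$ of $G$ such that $S\cap P_i$ generates $P_i$ for each $i$. Choose a finite presentation of $G$ on $S$ that includes a presentation of each $P_i$ on $S\cap P_i$, and let $Y$ be its Cayley 2-complex, with vertex set $G$. Each {\it peripheral coset} $A=gP_i$ is the vertex set of a copy $Y_A\subset Y$ of the Cayley 2-complex of $P_i$. Thus $Y$ and the $Y_A$ are simply connected and 1-ended.

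The {\it horoball} $H_A$ is a graph with vertex set $A\times\{0,1,2,\ldots\}$; the second coordinate is called {\it depth}. The part of depth $0$ is identified with the 1-skeleton of $Y_A$. A vertical edge joins $(a,k)$ to $(a,k+1)$ for all $k\geq 0$. For $k\geq 1$, a horizontal edge joins $(a,k)$ to $(b,k)$ when $a\neq b$ are at distance at most $2^k$ in the 1-skeleton of $Y_A$. The {\it cusped space} $X$ of D. Groves and J. Manning is the union of the 1-skeleton of $Y$ and all of the horoballs. It is a locally finite graph, on which $G$ acts by isometries of the edge path metric $d$. Each ball in $X$ meets only finitely many horoballs. We need the following standard facts.

\begin{theorem}\label{GM} (\S 3, \cite{GM08}; see also \cite{Bow12})
The graph $X$ is Gromov hyperbolic, and $\partial X=\partial(G,{\bf P})$. There is a constant $Q$ such that every horoball is $Q$-quasiconvex in $X$. Each horoball $H_A$ has exactly one limit point $p_A\in\partial X$, and distinct horoballs have distinct limit points.
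\end{theorem}

We call $p_A$ the {\it center} of $H_A$; it is the end point of the vertical rays in $H_A$. The centers are the {\it parabolic} points. Fix $\delta$ so that each side of a geodesic triangle in $X$ lies within $\delta$ of the union of the other two sides. The space $\overline X=X\cup\partial X$ is compact and metrizable. See Chapter III.H of \cite{BH99} for this and other basic properties of hyperbolic spaces.

\begin{lemma}\label{Small}
Let $U$ be a neighborhood of $z\in\partial X$ in $\overline X$, and let $R\geq 0$. There is a neighborhood $V$ of $z$ in $\overline X$ such that:

(1) The $R$-neighborhood of any (possibly trivial) geodesic segment with end points in $V$ lies in $U$.

(2) Any horoball that meets $V$ and is not centered at $z$ lies in $U$.
\end{lemma}

\begin{proof}
We may argue with sequences. Let $\ast$ be the identity vertex. Recall that if $x_k\to z$, then $y_k\to z$ if and only if $d(\ast,[x_k,y_k])\to\infty$, since this distance agrees with the Gromov product up to a bounded error.

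For (1), suppose $x_k\to z$ and $y_k\to z$. The segments $[x_k,y_k]$ leave every ball. Hence any points $w_k\in[x_k,y_k]$ converge to $z$, and so do any points within $R$ of the $w_k$.

For (2), suppose $x_k\to z$, and that $x_k$ and $y_k$ lie in a common horoball which is not centered at $z$. No horoball occurs for infinitely many $k$, as $z$ would be its center. So these horoballs leave every ball. By quasiconvexity the segments $[x_k,y_k]$ do too, and $y_k\to z$.
\end{proof}

Let $\overline G=G\cup\partial X$. This is a compact subspace of $\overline X$ in which the points of $G$ are isolated. Every neighborhood of $p_A$ contains all but finitely many points of the infinite set $A$. A geodesic ray in $X$ either visits $G$ infinitely often or has a tail in one horoball. Hence every neighborhood of a point of $\partial X$ contains infinitely many points of $G$. {\it Unless we say otherwise, neighborhoods are now taken in $\overline G$.} For $U\subset\overline G$, the vertices of $U$ are the points of $U\cap G$, and ``in $U$'' means ``in $Y[U]$''.

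Finally, define a retraction $\rho$ of $X$ onto the 1-skeleton of $Y$. It sends $(a,k)$ to $a$, collapses vertical edges, and sends each horizontal edge of depth $k\geq 1$ in $H_A$ to a path of length at most $2^k$ in $Y_A$. In particular, $\rho(H_A)\subset Y_A$.

\section{Paths and Loops Near a Boundary Point}\label{Local}

In each of the four lemmas of this section, $z$ is a point of $\partial X$ and $U$ is a neighborhood of $z$. Semistability of the $P_i$ is not yet needed.

\begin{lemma}\label{Short}
Given an integer $L\geq 0$, there is a neighborhood $N$ of $z$ in $\overline X$ with the following property. Let $x\in N$ be a vertex of $X$, other than a vertex of positive depth in a horoball centered at $z$. If $\lambda$ is a loop in $X$ through $x$ of length at most $L$, then $\rho\lambda$ is null-homotopic in $U$.
\end{lemma}

\begin{proof}
Up to translation, $Y$ has only finitely many loops of length at most $L2^L$. So there is $R$ such that each of them is null-homotopic in the subcomplex of $Y$ spanned by the word metric ball of radius $R$ about any one of its vertices. By Lemma \ref{Small}, choose $N$ so that $U$ contains every point of $G$ within $R+L$ of a vertex in $N$, and every peripheral coset whose horoball meets $N$ and is not centered at $z$.

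If $\lambda$ has a vertex $g\in G$, then $\lambda$ has depth at most $L$. So $\rho\lambda$ is a loop through $g$ of length at most $L2^L$. It contracts within $R$ of $g$, and hence in $U$. Otherwise $\lambda$ lies at positive depth in a single horoball $H_B$. This horoball contains $x$, so it meets $N$ and is not centered at $z$. Then $B\subset U$, and $\rho\lambda$ contracts in $Y_B$.
\end{proof}

The next lemma is the geometric core of the proof.

\begin{lemma}\label{Proj}
There is a neighborhood $V\subset U$ of $z$ such that:

(1) If $z$ is not parabolic, then any two vertices of $V$ are joined by a path in $U$, and every loop in $V$ is null-homotopic in $U$.

(2) If $z=p_A$, then every vertex of $V$ is joined to $A$ by a path in $U$, and every loop in $V$ based at a point of $A$ is homotopic in $U$ to a loop in $Y_A$.
\end{lemma}

\begin{proof}
When $z$ is not parabolic, put $A=Y_A=H_A=\{a\}$, where $a$ is an arbitrary vertex of $V$. Our choice of $V$ will not depend on $a$. It then suffices to prove the conclusion of (2) in both cases.

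For $v\in G$, let $\gamma_v$ be a geodesic in $X$ from $v$ to a nearest vertex $\pi(v)$ of $H_A$, extended to be constant after it arrives. Then $\pi(v)\in A$, and $\gamma_v$ contains no vertex of positive depth in $H_A$. There is a constant $M\geq 1$, independent of $A$, such that:

\medskip

(a) For each $h\in A$, the path $\gamma_v$ lies within $M$ of any geodesic $[v,h]$.

(b) If $v$ and $w$ are adjacent in $Y$, then $d(\gamma_v(t),\gamma_w(t))\leq M$ for all $t$, and $\pi(v)$ is joined to $\pi(w)$ by a path of length at most $M$ in $Y_A$.

\medskip

\noindent These are the usual properties of projection to a quasiconvex set, and we recall the reason. A point of $\gamma_v$ more than $Q+\delta$ from $\pi(v)$ is more than $Q+\delta$ from $H_A$. So it is not within $\delta$ of $[\pi(v),h]$, and it must be within $\delta$ of $[v,h]$. This gives (a) with the constant $M_0=Q+2\delta+1$. Now take $h=\pi(w)$. The geodesic $[v,\pi(w)]$ passes within $M_0$ of $\pi(v)$ and has length at most $d(v,\pi(v))+2$, so $d(\pi(v),\pi(w))\leq 2M_0+2$. Geodesics in $X$ with boundedly close initial points and boundedly close terminal points are synchronous fellow travelers, which gives the first part of (b). The second part holds because each $P_i$ has only finitely many elements within $2M_0+2$ of the identity in $X$.

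Let $N$ be given by Lemma \ref{Short} for $L=2M+2$. By Lemma \ref{Small}(1), choose $V\subset U$ so that $N$ contains the $M$-neighborhood of every geodesic between vertices of $V$. Since $A$ meets $V$, (a) shows that $\gamma_v$ lies in $N$ for each vertex $v$ of $V$. So Lemma \ref{Short} applies to every loop of length at most $L$ through a vertex of such a $\gamma_v$. Applying it to the loops that cross an edge of $\gamma_v$ and return, we see that $c_v=\rho\gamma_v$ is a path in $U$ from $v$ to $A$.

Let $e$ be an edge in $V$ from $v$ to $w$, and let $T\geq 1$ be an integer at least as large as the lengths of $\gamma_v$ and $\gamma_w$. By (b), for $t=0,\ldots,T$ we can join $\gamma_v(t)$ to $\gamma_w(t)$ by a path $\sigma_t$ in $X$ of length at most $M$, with $\sigma_0=e$ and with $\sigma_T$ in $Y_A$. The paths $\sigma_t$ are the rungs of a ladder with sides $\gamma_v$ and $\gamma_w$. Each cell of this ladder is a loop of length at most $L$ through a vertex of $\gamma_v$, so its image under $\rho$ is null-homotopic in $U$. Therefore
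$$e \hbox{ is homotopic in } U \hbox{ to } (c_v,\sigma_T,c_w^{-1}).$$
Make this replacement for each edge of a loop in $V$ based at $a\in A$. The paths $c_v$ at the intermediate vertices cancel in pairs, and $c_a$ is constant. What remains is a loop in $Y_A$.
\end{proof}

Next we use that the peripheral subgroups are 1-ended.

\begin{lemma}\label{Join}
There is a neighborhood $V$ of $z$, any two vertices of which are joined by a path in $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{Proj}(1) we may assume $z=p_A$. Since $A-U$ is finite and $Y_A$ is 1-ended, there is a finite set $D\subset A$ such that $A-D$ lies in one component of $Y_A[U]$. Apply Lemma \ref{Proj}(2) to the neighborhood $U-D$. Each vertex of the resulting $V$ is joined in $U$ to $A-D$.
\end{proof}

The following lemma is our only use of local connectedness. Note that $W$ does not depend on $E$.

\begin{lemma}\label{Far}
There is a neighborhood $W\subset U$ of $z$ such that, for each finite $E\subset G$, one component of $Y[U-E]$ contains all but finitely many vertices of $W$.
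\end{lemma}

\begin{proof}
By Theorem \ref{LC}, there is a connected open subset $O$ of $\partial X$ that contains $z$ and lies in the interior of $U$. Let $W\subset U$ be a closed neighborhood of $z$ with $W\cap\partial X\subset O$.

Fix $E$. The set $U-E$ is a neighborhood of each $y\in O$. So by Lemma \ref{Join}, $y$ has an open neighborhood $V_y$ whose vertices all lie in one component $\Omega(y)$ of $Y[U-E]$. If $y'\in O\cap V_y$, then $V_y\cap V_{y'}$ contains a vertex, and so $\Omega(y')=\Omega(y)$. Thus $\Omega$ is locally constant on $O$, and hence constant. Finally, $W-\bigcup_{y\in O}V_y$ is a compact subset of the discrete set $G$, so it is finite.
\end{proof}

\section{The Proof of the Main Theorem}\label{MThm}

Assume now that each $P_i$, and hence each $Y_A$, is semistable.

\begin{lemma}\label{Mov}
For each finite $C\subset G$, every $z\in\partial X$ has a neighborhood that is $C$-movable in $Y$.
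\end{lemma}

\begin{proof}
If $z=p_A$, use Lemma \ref{Crit} to choose a finite set $D\subset A$ such that $A-D$ is $(C\cap A)$-movable in $Y_A$. If $z$ is not parabolic, let $D=\emptyset$. Set $U=\overline G-(C\cup D)$. Apply Lemma \ref{Proj} to $U$ to get $V$, and then apply Lemma \ref{Far} to $V$ to get $W$. We show that $W$ is $C$-movable.

Given $E$, there are a finite set $F$ and a component $\Omega$ of $Y[V-E]$ that contains every vertex of $W-F$.

\medskip

\noindent{\bf Claim.} There is a vertex $a$ of $\Omega$ such that each loop in $V$ based at $a$ is homotopic in $Y-C$ to a loop avoiding $E$.

\medskip

If $z$ is not parabolic, any vertex of $\Omega$ will do, by Lemma \ref{Proj}(1). If $z=p_A$, let $F_A$ be the finite set that movability of $A-D$ provides for $E\cap A$. All but finitely many points of $A$ lie in $W$, and hence in $\Omega$, so we can choose $a\in A-F_A$ in $\Omega$. By Lemma \ref{Proj}(2), a loop in $V$ at $a$ is homotopic in $U$ to a loop in $Y_A$. This new loop lies in $U$, so it avoids $D$. It is therefore homotopic in $Y_A-(C\cap A)$ to a loop avoiding $E$. This proves the Claim.

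Now let $\alpha$ be a path in $W$ with end points outside $F$. Choose paths $\mu$ and $\nu$ in $\Omega$ so that $(\mu,\alpha,\nu)$ is a loop at $a$. This loop lies in $V$, so it is homotopic in $Y-C$ to a loop $\lambda$ avoiding $E$. Then $\alpha$ is homotopic in $Y-C$ to $(\mu^{-1},\lambda,\nu^{-1})$, which avoids $E$.
\end{proof}

\begin{theorem}\label{Main1}
Let $G$ be hyperbolic relative to $P_1,\ldots,P_n$ ($n\geq 0$), where $G$ and the $P_i$ are finitely presented and 1-ended. If every $P_i$ has semistable fundamental group at $\infty$, then so does $G$.
\end{theorem}

\begin{proof}
Let $C\subset G$ be finite. By Lemma \ref{Crit}, it suffices to find a finite set $D$ such that $G-D$ is $C$-movable in $Y$. Fix a metric $\hat d$ inducing the topology of $\overline X$, and let $B(z,\epsilon)$ denote an open $\hat d$-ball in $\overline G$.

By Lemma \ref{Mov} and compactness, $\partial X$ is covered by finitely many open $C$-movable sets $W_1,\ldots,W_m$. Choose $\epsilon>0$ so that for each $z\in\partial X$, the ball $B(z,4\epsilon)$ lies in some $W_j$. By Lemma \ref{Join}, each $z\in\partial X$ has a neighborhood $V_z\subset B(z,\epsilon)$, any two vertices of which are joined by a path in $B(z,\epsilon)$.

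Let $D$ be the set of $v\in G$ such that either $v$ lies in no $V_z$, or $\hat d(v,w)\geq\epsilon$ for some neighbor $w$ of $v$ in $Y$. By Lemma \ref{Small}(1) with $R=1$, each point of $\partial X$ has a neighborhood disjoint from $D$. So $D$ is finite. Also $G-D$ is covered by the $W_j$, so it is disjoint from $C$.

Given $E$, let $F_j$ be the finite set provided by movability of $W_j$, and put $F=E\cup F_1\cup\cdots\cup F_m$. Let $\alpha=(e_1,\ldots,e_k)$ be a path avoiding $D$, with consecutive vertices $v_0,\ldots,v_k$, and suppose $v_0,v_k\notin F$. If $k=0$, then $\alpha$ already avoids $E$, so assume $k\geq 1$. For each $i$ choose $z_i\in\partial X$ with $v_i\in V_{z_i}$. Since $V_{z_i}$ has infinitely many vertices, there is a path $\tau_i$ in $B(z_i,\epsilon)$ from $v_i$ to a vertex outside $F$. Take $\tau_0$ and $\tau_k$ to be constant, and set
$$\beta_i=(\tau_{i-1}^{-1},e_i,\tau_i)\quad\hbox{for } 1\leq i\leq k.$$
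As $\hat d(z_{i-1},z_i)<3\epsilon$, the path $\beta_i$ lies in $B(z_i,4\epsilon)$, and hence in some $W_j$. Its end points are outside $F_j$, so it is homotopic in $Y-C$ to a path avoiding $E$. Since $\alpha$ is homotopic in $Y-C$ to $(\beta_1,\ldots,\beta_k)$, the same is true of $\alpha$. Thus $G-D$ is $C$-movable.
\end{proof}

Theorem \ref{Main} follows from Theorems \ref{fp}, \ref{Reduce} and \ref{Main1}.

\end{document}
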